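\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\hD}{\hat\Delta}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Monodromy of $F_4$]{The monodromy representation of Appell's hypergeometric function $F_4$ from a line and a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

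\begin{abstract}
We give a short proof of the theorem of Goto and Matsumoto that expresses the monodromy representation of Appell's system $\cF_4(a,b,c)$ by the intersection form of twisted homology groups. The four products of a vertical line and the negative half-line form a basis of the twisted homology group, also for integral $c_1,c_2$, and the circuit transformations follow from three elementary deformations. We also deduce their three explicit twisted period relations from Lagrange's interpolation formula.
\end{abstract}
\maketitle

\section{Introduction}
Let $a,b,c=(c_1,c_2)$ be complex parameters, and write $(a,n)=\Gamma(a+n)/\Gamma(a)$. Appell's series
$$
F_4(a,b,c;x)=\sum_{n_1,n_2\ge0}\frac{(a,n_1+n_2)(b,n_1+n_2)}{(c_1,n_1)(c_2,n_2)\,n_1!\,n_2!}\,x_1^{n_1}x_2^{n_2}
$$
solves a system $\cF_4(a,b,c)$ of rank $4$, whose solutions are double integrals over twisted cycles. Goto and Matsumoto \cite[Theorem 4.1]{GM} expressed its three circuit transformations by the intersection form of these cycles. Their formulas remain valid when $c_1$, $c_2$ or $a+b-c_1-c_2-\frac12$ is an integer.

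In this paper, we reprove that theorem, with these cases included; see Theorem \ref{th:main} and Corollary \ref{cor:mat}. We use the products of a vertical line $V$ and the negative half-line $N$. A circuit around $x_k=0$ acts only on the $k$-th factor (Proposition \ref{prop:M12}). Rotating $N\times N$ onto the positive quadrant in four ways expresses the vanishing cycle by these products (Lemma \ref{lem:key}). Along the third circuit, three of the products and a triangle stay where they are, and only the argument of one factor of the integrand has to be followed (Proposition \ref{prop:M3}). Apart from general facts on twisted homology, we need just one intersection number, that of a real plane with an imaginary plane. In Section \ref{sec:TPR}, which is independent of the rest, we prove the quadratic relations of \cite[Corollary 6.1]{GM} directly. We do not treat the cohomology intersection matrix from which they were first obtained.

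Earlier computations of the monodromy are due to Takano \cite{T}, Kaneko \cite{Kan}, Kato \cite{Kat}, and Haraoka and Ueno \cite{HU}. The proof in \cite{GM} starts from cycles attached to the four series solutions. It uses three integral representations, fourteen intersection numbers, a $3\times3$ determinant of such numbers, a parametrization of the vanishing cycle, and a limit for integral $c_k$. Goto \cite{G} extended this method to Lauricella's $F_C$. Matsumoto \cite{M} found a simpler way to the circuit matrices, which is developed further in \cite{KMOT}. It takes from \cite{G} the fact that the third transformation is a reflection, excludes the integral cases above, and determines the intersection form only up to a scalar.

Several of our ingredients have appeared before. The cycles $V\times V$ (up to a translation) and $N\times N$ are auxiliary cycles in \cite{GM}, where the first is intersected with a real chamber. The idea of finding three invariant cycles disjoint from the vanishing cycle is also taken from there. Bases with the matrices of Proposition \ref{prop:M12} were constructed as linear combinations of eigenvectors in \cite[Remark 4.4]{GM} and \cite[\S6]{G}; see also \cite{GM2}. Obtaining relations among chambers from boundary values of the integrand is a device of Aomoto \cite{A}. The formula for the third circuit is of the Picard--Lefschetz type studied by Pham \cite{P}, whose theory we do not use.

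\section{Appell's system $\cF_4(a,b,c)$}
We first fix notation. With $\vartheta_k=x_k\partial/\partial x_k$, the system $\cF_4(a,b,c)$ consists of the equations
$$
\big[x_k^{-1}\vartheta_k(\vartheta_k+c_k-1)-(\vartheta_1+\vartheta_2+a)(\vartheta_1+\vartheta_2+b)\big]f=0\qquad(k=1,2).
$$
It is nonsingular on
$$
X=\{x\in\C^2\mid x_1x_2R(x)\ne0\},\qquad R(x)=(1-x_1-x_2)^2-4x_1x_2 .
$$
We take the base point $\dot x=(\frac18,\frac18)$ and the loops
$$
\rho_1:\ \tfrac18(e^{i\theta},1),\qquad \rho_2:\ \tfrac18(1,e^{i\theta}),\qquad \rho_3:\ \tfrac18(2-e^{i\theta},2-e^{i\theta})\qquad(0\le\theta\le2\pi),
$$
which generate $\pi_1(X,\dot x)$ by \cite{Kan}. The set $\{0<|x_1|,|x_2|\le\frac18\}$ lies in $X$. Hence $\rho_1$ and $\rho_2$ commute and can be shrunk towards the origin.

The integrand associated with the system is
$$
u=t_1^{1-c_1}t_2^{1-c_2}L^{c_1+c_2-a-1}K^{-b},\qquad L=1-t_1-t_2,\quad K=1-\frac{x_1}{t_1}-\frac{x_2}{t_2},
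$$
on $T_x=\{t\in(\C^*)^2\mid LK\ne0\}$. We put $\a=e^{2\pi ia}$, $\b=e^{2\pi ib}$, $\g_k=e^{2\pi ic_k}$, and
$$
\mu=\frac{\g_1\g_2}{\a},\qquad \nu=\frac1\b,\qquad d=(1-\mu)(1-\nu)=\frac{(\b-1)(\a-\g_1\g_2)}{\a\b}.
$$
Increasing $\arg L$ or $\arg K$ by $2\pi$ multiplies $u$ by $\mu$ or $\nu$, respectively. Throughout, we assume only that
\begin{equation}\label{eq:cond}
a,\ a-c_1,\ a-c_2,\ a-c_1-c_2,\quad b,\ b-c_1,\ b-c_2,\ b-c_1-c_2\ \notin\Z .
\end{equation}
The arguments on twisted homology apply without change if $\a,\b,\g_1,\g_2$ are indeterminates.

\section{Twisted homology group}
We use the following general result.

\begin{fact}[\cite{EV}; see also \cite{AK}]\label{fact}
Let $T$ be a smooth affine surface, compactified by a simple normal crossing divisor. Take a local system of rank one on $T$ whose monodromy around every boundary component differs from $1$. Then the natural map from its homology to its locally finite homology is bijective, and both vanish outside degree $2$.
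\end{fact}

For $x\in X$, the curves $L=0$ and $K=0$ in $(\C^*)^2$ are thrice punctured spheres crossing at two points. Thus $\chi(T_x)=4$. Blowing up $\mathbb P^1\times\mathbb P^1$ at $(0,0)$ and $(\infty,\infty)$ gives a normal crossing compactification for every $x\in X$, so the $T_x$ form a fiber bundle. Up to signs and integers, the exponents of $u$ along the eight boundary components are the numbers in \eqref{eq:cond}. Therefore
$$
\cH=H_2(T_{\dot x},u)=H_2^{lf}(T_{\dot x},u)
$$
has dimension $4$. An oriented surface, mapped properly to $T_{\dot x}$ and loaded with a branch of $u$, defines an element of $\cH$. Transport along $\rho_k$ defines $\cM_k\in GL(\cH)$.

The mark ${}^\vee$ means that $u$ is replaced by $1/u$ and that $\a,\b,\g_1,\g_2$ are inverted. Whatever we prove for $\cH$ holds in this sense for $\cH^\vee$. The intersection form $\cI_h:\cH\times\cH^\vee\to\C$ is invariant under transport. For a compact cycle and a locally finite one meeting transversally, it is the sum over their common points of the local sign times the product of the two branches. A bounded chamber with normally crossing walls is made compact (regularized) by changing it arbitrarily near its boundary; see \cite{AK}, \cite{KY}. We normalize the sign by $\R^2\cdot i\R^2=+1$, which gives the values of $\cI_h$ listed in \cite{GM}.

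\begin{lemma}\label{lem:move}
Let $x(\theta)$, $0\le\theta\le1$, be a path in $X$, and let $\Omega$ be open in $[0,1]\times\R^2$. Suppose that $f:\Omega\to\bigcup_\theta\{\theta\}\times T_{x(\theta)}$ is proper and preserves $\theta$, and that a continuous branch of $u\circ f$ is given. Then transport along the path takes the loaded slice $\theta=0$ to the loaded slice $\theta=1$.
\end{lemma}
\begin{proof}
Trivialize the bundle over the path and project to the fiber. Then $\Omega$ becomes a locally finite twisted $3$-chain bounding the difference of the two slices.
\end{proof}

In particular, we may move a surface by a proper homotopy in $(\C^*)^2$, discard the points where $LK=0$, and keep any components of the rest that carry a branch of $u$.

We recall the cycles of \cite{GM}. Divide the quadrant $t_1,t_2>0$ as follows:
$$
\De_5:\ L,K>0;\qquad A:\ L>0>K;\qquad B:\ L<0<K;\qquad C:\ L,K<0 .
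$$
Each part has the orientation of $\R^2$. Positive factors of $u$ get the argument $0$, and negative ones $-\pi$. We write $C=\De_2+\De_3$, where $\De_2$ and $\De_3$ are its components in $t_1<t_2$ and $t_1>t_2$. For $c_1,c_2\notin\Z$, let $\De_1$ be the regularization of the triangle $\{t_1,t_2,L>0\}$ with respect to $u|_{x=0}$. Being compact, it is a cycle in $T_x$ for all small $x$, with $\arg K$ near $0$. We transport it to $\dot x$ along the segment $0<x_1=x_2\le\frac18$.

Now we introduce the product cycles. In the $t_k$-plane, let
$$
V=\tfrac38+i\R\quad(\text{upwards},\ |\arg t_k|<\tfrac\pi2),\qquad
N=(-\infty,0)\quad(\text{rightwards},\ \arg t_k=-\pi).
$$
For $0<x_k\le\frac18$, both curves satisfy
\begin{equation}\label{eq:adm}
\re t_k\le\tfrac38,\qquad \re(x_k/t_k)\le\tfrac38 .
\end{equation}
On a product of any two curves satisfying \eqref{eq:adm} we have $\re L,\re K\ge\frac14$, and we use the principal arguments of $L$ and $K$. This defines
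$$
E_1=V\times V,\qquad E_2=N\times V,\qquad E_3=V\times N,\qquad E_4=N\times N
$$
in $\cH$. We put $\ell(\De)=\cI_h(\De,\De_5^\vee)$.

\begin{lemma}\label{lem:int}
We have $\ell(E_j)=\cI_h(\De_5,E_j^\vee)=\delta_{1j}$. If $c_1,c_2\notin\Z$, then $\cI_h(\De_1,E_1^\vee)=1$.
\end{lemma}
\begin{proof}
The closure of $\De_5$ is a compact subset of the open positive quadrant, which $E_2,E_3,E_4$ do not meet. The plane $E_1$ has the single real point $(\frac38,\frac38)$. This point is interior to $\De_5$ and to the triangle, and all arguments vanish there.
\end{proof}

\section{Monodromy representation}
\begin{proposition}\label{prop:M12}
For $k=1,2$, the transformation $\cM_k$ acts on the $k$-th factor of each $E_j$ by
$$
V\mapsto V,\qquad N\mapsto V+\g_k^{-1}N .
$$
The cycles $E_1,\dots,E_4$ form a basis of $\cH$, with dual basis
\begin{equation}\label{eq:dual}
\ell,\qquad \ell\circ(\cM_1-1),\qquad \ell\circ(\cM_2-1),\qquad \ell\circ(\cM_1-1)(\cM_2-1).
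\end{equation}
\end{proposition}
\begin{proof}
Let $x_k=e^{i\theta}/8$, and keep the other factor fixed. Condition \eqref{eq:adm} holds for every $\theta$ on $W=\{|t_k|\ge\frac38,\ \re t_k\le\frac38\}$. Hence $V\subset W$ need not move.

Let $N_\theta$ run from $-\infty$ to $-\frac38$, then counterclockwise along $|t_k|=\frac38$ through the angle $\theta$, and then radially to $0$. Its first two pieces lie in $W$, and $x_k/t_k<0$ on the third. So $N_\theta$ satisfies \eqref{eq:adm}, and $N$ is transported to $N_{2\pi}$. This chain is the sum of the half-line with argument $\pi$, which is $\g_k^{-1}N$, and the Hankel contour that comes from $-\infty$, runs around the circle, and returns. The Hankel contour opens out to $V$ inside $W$. This proves the first claim.

By Lemma \ref{lem:int}, $\ell$ picks out the coefficient of $V\times V$. In the $k$-th factor, $\cM_k-1$ kills $V$ and sends $N$ to $V+(\g_k^{-1}-1)N$. Thus the values of \eqref{eq:dual} on $E_1,\dots,E_4$ form the unit matrix. Since $\dim\cH=4$, the second claim follows.
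\end{proof}

The next lemma connects the product cycles with the chambers. Put $\cM=\cM_1\cM_2$.

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{eq:four}
\begin{array}{lll}
\De_5+\nu A+\mu B+\mu\nu C&=\cM E_4&=(V+\g_1^{-1}N)\times(V+\g_2^{-1}N),\\[1mm]
\De_5+A+\mu B+\mu C&=E_4,\\[1mm]
\De_5+\nu A+B+\nu C&=(\g_1\g_2)^{-1}E_4,\\[1mm]
\De_5+A+B+C&=(\g_1\g_2)^{-1}\cM^{-1}E_4&=(V-N)\times(V-N).
\end{array}
\end{equation}
Consequently,
\begin{equation}\label{eq:D5}
d\,\De_5=\cM^{-1}(\cM-\a^{-1})(\cM-\b^{-1})E_4,\qquad d\,\ell(\De_5)=1+\mu\nu .
\end{equation}
\end{lemma}
\begin{proof}
For $s\in\R_{>0}^2$ and $|\phi|,|\psi|\le\pi$, put $t=e^{i(\phi-\pi)}s$ and $x=e^{i(\phi+\psi)}\dot x$. Then
$$
L=1+e^{i\phi}(s_1+s_2),\qquad K=1+\tfrac18e^{i\psi}(s_1^{-1}+s_2^{-1}).
$$
At $\phi=\psi=0$ this surface is $E_4$. Move $(\phi,\psi)$ straight to a corner $(\varepsilon\pi,\eta\pi)$, where $\varepsilon,\eta=\pm1$, and apply Lemma \ref{lem:move}. The point $x$ describes a loop homotopic to $(\rho_1\rho_2)^{(\varepsilon+\eta)/2}$. Before the corner is reached, $L$ and $K$ avoid $(-\infty,0]$. At the corner the surface is the positive quadrant, with $\arg L=\varepsilon\pi$ where $L<0$ and $\arg K=\eta\pi$ where $K<0$. If $\varepsilon=1$, then $\arg t_k=0$. If $\varepsilon=-1$, then $\arg t_k=-2\pi$, which multiplies $u$ by $\g_1\g_2$. The corners $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$ thus give the four lines of \eqref{eq:four}; the last column comes from Proposition \ref{prop:M12}.

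Adding the four lines with the weights $1,-\nu,-\mu,\mu\nu$ eliminates $A,B,C$ and gives \eqref{eq:D5}.
\end{proof}

\begin{proposition}\label{prop:M3}
For every $\De\in\cH$, we have $\cM_3(\De)=\De-d\,\ell(\De)\De_5$.
\end{proposition}
\begin{proof}
Along $\rho_3$ we have $\re x_k>0$ and $|x_k|\le\frac38$. Hence $\re(x_k/t_k)<0$ on $N$, and $|x_k/t_k|\le1$ on $V$. It follows that $\re K$ stays positive on $E_2,E_3,E_4$. So $\cM_3$ fixes these cycles, which span $\ker\ell$.

Next, keep the open triangle $\{t_1,t_2,L>0\}$ at rest. On it we have $\sigma=t_1^{-1}+t_2^{-1}>4$, and
$$
K=\Big(1-\frac\sigma4\Big)+\frac\sigma8\,e^{i\theta}
$$
runs along a circle with negative center. For $0<\theta<2\pi$ we can therefore take $0<\arg K<2\pi$. On $A$ this argument starts and ends at $\pi$. On $\De_5$ it starts at $0$ and ends at $2\pi$. By Lemma \ref{lem:move},
$$
\cM_3(\De_5+\nu A)=\nu\De_5+\nu A .
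$$
Thus $\Theta=(1-\mu)(\De_5+\nu A)$ satisfies $\cM_3\Theta=\Theta-d\,\De_5$. Moreover, $\Theta$ is the first line of \eqref{eq:four} minus $\mu$ times the third, so $\ell(\Theta)=1$. The formula holds on $\ker\ell$ and on $\Theta$, hence on $\cH$.
\end{proof}

The representation is now determined. The theorem in \cite{GM} is stated with the following cycles, defined at first for $c_1,c_2\notin\Z$:
$$
\hD_1=\frac{(1-\g_1^{-1})(1-\g_2^{-1})}{(1-\a^{-1})(1-\b^{-1})}\De_1,\qquad
\hD_2=\frac{\De_2-\hD_1}{\g_1^{-1}-1},\qquad
\hD_3=\frac{\De_3-\hD_1}{\g_2^{-1}-1}.
$$

\begin{lemma}\label{lem:hat}
We have $\hD_j=E_j/d$ for $j=1,2,3$.
\end{lemma}
\begin{proof}
For small $x$ the cycle $\De_1$ does not move, so $\cM_1$ and $\cM_2$ fix it. By \eqref{eq:dual}, it is a multiple of $E_1$. The functional $h=\cI_h(\,\cdot\,,E_1^\vee)$ is invariant under $\cM_1$ and $\cM_2$, and $h(\De_1)=h(\De_5)=1$. Applying it to $E_1=(\cM_1-\g_1^{-1})(\cM_2-\g_2^{-1})E_4$ and to \eqref{eq:D5}, we get
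$$
h(E_1)=(1-\g_1^{-1})(1-\g_2^{-1})h(E_4),\qquad d=(1-\a^{-1})(1-\b^{-1})h(E_4).
$$
Hence $h(E_1/d)=h(\hD_1)\ne0$, and $\hD_1=E_1/d$.

For $\De_2$, put $t=(x_1s_1,1/s_2)$, $w_1=s_1(1-x_2s_2)$ and $w_2=s_2(1-x_1s_1)$. Then
$$
K=(w_1-1)/s_1,\qquad L=(w_2-1)/s_2 .
$$
The map $s\mapsto w$ is the identity at $x=0$. For small complex $x$ it has an inverse near $[0,1]^2$ of the form $s_k=w_kg_k(w,x)$, with $g_k$ holomorphic and close to $1$. The square $0<w_1,w_2<1$ then maps properly to $T_x$, and its image is $\De_2$ when $x_1=x_2>0$. On this square, $u$ is $x_1^{1-c_1}$ times a single-valued function of $x$. Thus $\cM_1\De_2=\g_1^{-1}\De_2$ and $\cM_2\De_2=\De_2$. By symmetry, $\cM_1\De_3=\De_3$.

Adding the lines of \eqref{eq:four} with the weights $1,-1,-1,1$ gives
$$
d\,\De_2+d\,\De_3=\big[E_1+(\g_1^{-1}-1)E_2\big]+\big[E_1+(\g_2^{-1}-1)E_3\big].
$$
The two brackets are also eigenvectors of $\cM_1$ for the distinct eigenvalues $\g_1^{-1}$ and $1$. They therefore equal $d\,\De_2$ and $d\,\De_3$, which is the claim for $j=2,3$.
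\end{proof}

So $\hD_j=E_j/d$ makes sense for integral $c_1,c_2$ as well. For $j=2,3$, let $\hat H_{1j}$ be the matrix $\big(\cI_h(\hD_r,\hD_s^\vee)\big)_{r,s\in\{1,j\}}$.

\begin{theorem}[Goto--Matsumoto]\label{th:main}
Under \eqref{eq:cond}, every $\De\in\cH$ satisfies
\begin{align*}
\cM_1(\De)&=\frac1{\g_1}\De+\Big(1-\frac1{\g_1}\Big)\big(\cI_h(\De,\hD_1^\vee),\cI_h(\De,\hD_3^\vee)\big)\hat H_{13}^{-1}\begin{pmatrix}\hD_1\\ \hD_3\end{pmatrix},\\
\cM_2(\De)&=\frac1{\g_2}\De+\Big(1-\frac1{\g_2}\Big)\big(\cI_h(\De,\hD_1^\vee),\cI_h(\De,\hD_2^\vee)\big)\hat H_{12}^{-1}\begin{pmatrix}\hD_1\\ \hD_2\end{pmatrix},\\
\cM_3(\De)&=\De-\Big(1+\frac{\g_1\g_2}{\a\b}\Big)\frac{\cI_h(\De,\De_5^\vee)}{\cI_h(\De_5,\De_5^\vee)}\De_5\\
&=\De-\frac{(\b-1)(\a-\g_1\g_2)}{\a\b}\,\cI_h(\De,\De_5^\vee)\De_5 .
\end{align*}
The matrices $(1-\g_1^{-1})\hat H_{13}^{-1}$ and $(1-\g_2^{-1})\hat H_{12}^{-1}$ extend holomorphically to integral $c_1,c_2$, and the formulas hold there with these values. The last expression for $\cM_3$ holds also when $\a\b+\g_1\g_2=0$.
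\end{theorem}
\begin{proof}
The formulas for $\cM_3$ follow from Proposition \ref{prop:M3} and \eqref{eq:D5}. By symmetry it remains to treat $\cM_1$. Put
$$
P=\cM_1-\g_1^{-1},\qquad J(\De)=\big(\cI_h(\De,\hD_1^\vee),\cI_h(\De,\hD_3^\vee)\big).
$$
By Proposition \ref{prop:M12}, the image of $P$ is spanned by $PE_2=E_1$ and $PE_4=E_3$. If $P\De=0$, then for $j=1,3$
$$
\cI_h(\De,E_j^\vee)=\cI_h\big(\De,(\cM_1^\vee-\g_1)E_{j+1}^\vee\big)=\cI_h\big((\cM_1^{-1}-\g_1)\De,E_{j+1}^\vee\big)=0 .
$$
Hence $\ker P\subset\ker J$. Lemma \ref{lem:int} and the invariance of $\cI_h$ give
\begin{equation}\label{eq:J}
d^\vee J(\De_5)=(1,0),\qquad d^\vee J\big((\cM_2^{-1}-1)\De_5\big)=(0,1).
\end{equation}
So $J$ and $P$ both have rank $2$, and their kernels coincide. There is thus a unique matrix $G$ such that
$$
P\De=J(\De)\,G\begin{pmatrix}\hD_1\\ \hD_3\end{pmatrix}\qquad(\De\in\cH).
$$
Taking $\De=\hD_1,\hD_3$, we find $\hat H_{13}G=(1-\g_1^{-1})\,\mathrm{id}_2$. This proves the formula when $\g_1\ne1$.

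The matrix $G$ exists for all parameters satisfying \eqref{eq:cond}, and we check that it is holomorphic in them. Applying $P$ to \eqref{eq:D5} gives
\begin{equation}\label{eq:PD5}
P\De_5=\Big(\cM_2-\frac1\a-\frac1\b+\frac{\cM_2^{-1}}{\a\b}\Big)\hD_3=p_2\hD_1+q_2\hD_3,
\end{equation}
where
$$
p_k=\frac{\a\b-\g_k}{\a\b},\qquad q_k=\frac{(\a-\g_k)(\b-\g_k)}{\a\b\g_k}.
$$
By \eqref{eq:J}, the rows of $G/d^\vee$ are the coordinates of $P\De_5$ and $(\cM_2^{-1}-1)P\De_5$. Therefore
\[
G=d^\vee\begin{pmatrix}p_2&q_2\\ -\g_2q_2&(\g_2-1)q_2\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:mat}
Under \eqref{eq:cond}, the column ${}^t(\hD_1,\hD_2,\hD_3,\De_5)$ is a basis of $\cH$. The transformations $\cM_1,\cM_2,\cM_3$ multiply it on the left by
$$
\begin{pmatrix}1&0&0&0\\1&\g_1^{-1}&0&0\\0&0&1&0\\p_2&0&q_2&\g_1^{-1}\end{pmatrix},\quad
\begin{pmatrix}1&0&0&0\\0&1&0&0\\1&0&\g_2^{-1}&0\\p_1&q_1&0&\g_2^{-1}\end{pmatrix},\quad
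\begin{pmatrix}1&0&0&-1\\0&1&0&0\\0&0&1&0\\0&0&0&-\frac{\g_1\g_2}{\a\b}\end{pmatrix}.
$$
\end{cor}
\begin{proof}
By \eqref{eq:D5}, the coefficient of $E_4$ in $d\,\De_5$ is $(\a-\g_1\g_2)(\b-\g_1\g_2)/(\a\b\g_1\g_2)$, which is not zero. The entries are read off from Propositions \ref{prop:M12} and \ref{prop:M3}, together with \eqref{eq:D5} and \eqref{eq:PD5}.
\end{proof}

\begin{remark}
The usual identification of $\cH$ with the local solution space of $\cF_4(a,b,c)$, by $\De\mapsto\int_\De u\,dt_1\wedge dt_2/(t_1t_2L)$, also follows under \eqref{eq:cond} alone.

First, $\cH$ is irreducible (compare \cite{GM2}). A nonzero invariant subspace is not contained in $\ker\ell$, by \eqref{eq:dual}, so it contains $\De_5$. The eigenvalues of $\cM$ differ from $\a^{-1}$ and $\b^{-1}$, so it contains $E_4$ by \eqref{eq:D5}, and then every $E_j$.

Next, expand $K^{-b}$ on $E_1$ and use Cauchy's formula
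$$
\int_Vt^{-p}(z-t)^{-q}dt=2\pi i\,\frac{\Gamma(p+q-1)}{\Gamma(p)\Gamma(q)}z^{1-p-q}\qquad\big(\re z>\tfrac38,\ \re(p+q)>1\big)
$$
twice. The integral over $E_1$ becomes
$$
\frac{(2\pi i)^2\,\Gamma(a)}{\Gamma(a-c_1-c_2+2)}\cdot\frac{F_4(a,b,c;x)}{\Gamma(c_1)\Gamma(c_2)},
$$
first for $\re c_k>1$ and $\re(a-c_1-c_2)>0$, and then by continuation in the parameters. This is a nonzero solution for all $c$. By irreducibility, integration embeds $\cH$ in the solution space, and both have dimension $4$.
\end{remark}

\section{Twisted period relations}\label{sec:TPR}
We adapt to two variables the partial fraction argument of Feng, Kuznetsov and Yang \cite{FKY}. Assume \eqref{eq:cond} and $c_1,c_2\notin\Z$. For $I\subset\{1,2\}$, let $\sigma_k=1-c_k$ if $k\in I$ and $\sigma_k=0$ otherwise, and put
$$
a_I=a+\sigma_1+\sigma_2,\qquad b_I=b+\sigma_1+\sigma_2,\qquad c^I=(c_1+2\sigma_1,\,c_2+2\sigma_2).
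$$
For $e,f\in\{0,1\}$ and $\sqrt{|x_1|}+\sqrt{|x_2|}<1$, define
$$
S_{ef}=\sum_I(-1)^{|I|}(1-a_I)\,b_I^{\,e+f-1}F_4(a_I,b_I+e,c^I;x)\,F_4(2-a_I,f-b_I,(2,2)-c^I;x).
$$

\begin{theorem}[Goto--Matsumoto]\label{th:TPR}
With $\kappa=(1-c_1)(1-c_2)$, we have
$$
S_{00}=\frac{\kappa\,(1-a+b)(b_1+b_2)}{b\,b_1b_2b_{12}},\qquad S_{11}=-\frac{2\kappa}{R(x)},\qquad S_{01}=0 .
$$
\end{theorem}

Multiplying $S_{ef}$ by $b^{1-e-f}/(1-a_{12})$ gives the three identities of \cite[Corollary 6.1]{GM}.

\begin{proof}
Fix $n=(n_1,n_2)$ and put $m=n_1+n_2$. In the coefficient of $x^n$, consider the term that takes $x^j$ from the first series of the $I$-th summand, and put $s_k=\sigma_k+j_k$. As $I$ and $j$ vary, $s_1$ and $s_2$ run independently over the roots, all simple, of
$$
D_k(s)=\prod_{r=0}^{n_k}(s-r)(s+c_k-1-r)\qquad(k=1,2).
$$
We have
$$
D_k'(s_k)=(c_k^I-1)\,j_k!\,(n_k-j_k)!\,(c_k^I,j_k)(2-c_k^I,n_k-j_k),
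$$
and $(c_1^I-1)(c_2^I-1)=(-1)^{|I|}\kappa$. By $(z,r)=(-1)^r\Gamma(1-z)/\Gamma(1-z-r)$, the factors containing $a_I$ and $b_I$ multiply to $-\Phi(s_1+s_2)$, where
$$
\Phi(s)=\frac{\Gamma(a+s)}{\Gamma(a+s-m-1)}\cdot\frac{\Gamma(b+s+e)}{\Gamma(b+s-m+1-f)}.
$$
The coefficient of $x^n$ in $S_{ef}$ is therefore
$$
-\kappa\sum_{s_1,s_2}\frac{\Phi(s_1+s_2)}{D_1'(s_1)D_2'(s_2)} .
$$
Unless $m=e=f=0$, the function $\Phi$ is a monic polynomial of degree $2m+e+f$. By Lagrange's interpolation formula, $\sum_{s_k}s_k^r/D_k'(s_k)$ is $0$ for $0\le r\le2n_k$ and $1$ for $r=2n_k+1$. So the double sum is $0$ if $e+f<2$, and $\binom{2m+2}{2n_1+1}$ if $e=f=1$.

It follows that $S_{01}=0$, and that $S_{00}$ equals its constant term $(1-a+b)\sum_I(-1)^{|I|}b_I^{-1}$, which is the stated value. Finally, put $x_k=y_k^2$. The part of $1/(1-y_1-y_2)$ that is odd in both $y_1$ and $y_2$ is
$$
y_1y_2\sum_n\binom{2m+2}{2n_1+1}x^n=\frac12\Big(\frac1{1-(y_1+y_2)^2}-\frac1{1-(y_1-y_2)^2}\Big)=\frac{2y_1y_2}{R(x)} .
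$$
This gives $S_{11}$.
\end{proof}

\end{document}
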